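\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{appprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{slogan}[theorem]{Slogan}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
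\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\BT}{\mathsf{B}\mathbb{T}}
\newcommand{\BV}{\mathfrak{B}\mathcal{V}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\fCat}{\mathsf{fCat}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Kn}{\mathsf{Kn}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\PrL}{\mathsf{Pr}^{\mathsf{L}}}
\newcommand{\PShv}{\mathsf{PShv}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Un}{\mathsf{Un}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

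\title[Factorization homology with $\EE_n$-monoidal enrichment]{Factorization homology of $\infty$-categories with $\EE_n$-monoidal enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factorization homology over the circle of an $\infty$-category enriched in a symmetric monoidal $\infty$-category $\cV$ carries an action of the circle group $\TT$. We determine how much of this survives, naturally in $\cV$, when $\cV$ is only $\EE_n$-monoidal. The action survives over $\CP^m\subset\BT$ if and only if $n\geq 2m+3$. For enrichments that are linear over a commutative ring $R$, and for $3\leq n<\infty$, the whole action survives if and only if $R$ is a $\QQ$-algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Commutativity and the circle}

Hochschild homology is built by arranging morphisms around a circle and tensoring them together. Composing neighboring morphisms requires only an associative tensor product. But a circle has no first point, and so tensoring all of them together requires some commutativity.

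Ayala--Francis--Mazel-Gee--Rozenblyum \cite{AFMR} work with as much commutativity as possible. For a presentably \emph{symmetric} monoidal $\infty$-category $\cV$, their main theorem provides a functor
\begin{equation}\label{eq.source}
\int_{S^1}\colon \fCat(\cV)\longrightarrow \Fun(\BT,\cV)
\end{equation}
from flagged $\cV$-enriched $\infty$-categories to $\TT$-modules in $\cV$. It also identifies this functor with topological Hochschild homology when $\cV$ is the $\infty$-category of spectra.

Many enrichments of interest, such as modules over an $\EE_{n+1}$-ring spectrum, are only $\EE_n$-monoidal. In this paper we find the exact amount of commutativity that the functor \eqref{eq.source} requires. We measure the circle action along the filtration
\[
\ast=\CP^0\subset\CP^1\subset\cdots\subset\CP^\infty=\BT .
\]
A functor $\CP^0\to\cV$ is an object $H$. When $\cV$ is stable, a functor $\CP^1\to\cV$ is an object together with a Connes operator $\Sigma H\to H$. The later stages record the successive coherences of this operator.

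\subsection{Extending the circle action}

For $1\leq n\leq\infty$ and a commutative ring $R$, write
\[
\Mon_n:=\Alg_{\EE_n}(\PrL)
\qquad\text{and}\qquad
\Mon_n^R:=\Alg_{\EE_n}\bigl(\mathsf{Mod}_{\Der(R)}(\PrL)\bigr)
\]
for the $\infty$-categories of presentably $\EE_n$-monoidal $\infty$-categories and of $R$-linear ones. Their morphisms preserve colimits and the $\EE_n$-monoidal structure. Enrichment in an object of $\Mon_n$ means enrichment in its underlying monoidal $\infty$-category.

\begin{definition}
Let $B$ be a space over $\BT$. An \bit{extension over $B$ to $\Mon_n$} is a family of functors
\[
\fCat(\cV)\longrightarrow\Fun(B,\cV),
\]
natural in $\cV\in\Mon_n$, together with an equivalence, natural in $\cV\in\Mon_\infty$, with the restriction of \eqref{eq.source} to $B$. A \bit{weak extension} is defined in the same way, but consists only of maps of spaces
\[
\Alg(\cV)^\simeq\longrightarrow\Fun(B,\cV)^\simeq
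\]
defined on associative algebras, i.e., on enriched $\infty$-categories with one object. Extensions and weak extensions to $\Mon_n^R$ are defined likewise.
\end{definition}

Every extension restricts to a weak extension. We impose no excision, Morita invariance, or other axiom. By definition, an extension computes topological Hochschild homology in the case of spectral enrichment.

\begin{maintheorem}\label{thm.A}
Let $n\geq1$ and $m\geq0$ be integers. Factorization homology over the circle admits an extension over $\CP^m$ to $\Mon_n$ if and only if
\[
n\geq 2m+3 .
\]
If $n\leq 2m+2$, there is not even a weak extension over $\CP^m$ to $\Mon_n^{\FF_2}$.
\end{maintheorem}

So the underlying object requires exactly $\EE_3$, Connes' operator requires exactly $\EE_5$, and no finite $n$ gives the whole action. The last conclusion changes when primes are inverted.

\begin{maintheorem}\label{thm.B}
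Let $R$ be a commutative ring and let $3\leq n<\infty$.
\begin{enumerate}
\item Let $K\subset\TT$ be a closed subgroup. An extension over $\sB K$ to $\Mon_n^R$ exists if and only if every prime $p$ with $C_p\subset K$ is invertible in $R$. In particular, the whole $\TT$-action extends if and only if $R$ is a $\QQ$-algebra.
\item Suppose that $p$ is the least prime that is not invertible in $R$. An extension over $\CP^m$ to $\Mon_n^R$ exists if $2m\leq(p-1)(n-3)$, and does not exist if $2m\geq(p-1)(n-2)$.
\end{enumerate}
The nonexistence statements hold for weak extensions as well.
\end{maintheorem}

For $p=2$ and $p=3$, part (2) decides every $m$. For $p\geq5$ it leaves $(p-3)/2$ values of $m$ undecided, and we have not been able to close this gap.

\subsection{Extensions as knots}

An $\EE_n$-monoidal structure tensors together objects that are placed at distinct points of $\RR^n$, and its underlying monoidal structure uses the direction of the first axis. To tensor together objects placed around a circle, one should therefore embed the circle in $\RR^n$ and straighten its tangent direction. It turns out that there is no other way.

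\begin{slogan}
A choice of \bit{Hochschild homology} for $\EE_n$-monoidal enrichments is a choice of \bit{knot} in $\RR^n$.
\end{slogan}

To make this precise, we assemble the spaces $\EE_n(q+1)\simeq\Conf_{q+1}(\RR^n)$ into a cocyclic space $\EE_n^\bullet$. Its totalization $\Kn_n$ carries a $\TT$-action. It is the analog for closed knots of Sinha's model \cite{Sin} for long knots modulo immersions (see also \cite{AT}), with $\TT$ acting by reparametrization. We use this interpretation only as a guide. For a space $B$ over $\BT$, put $\Kn_n(B):=\lim_B\Kn_n$. Thus, for instance, $\Kn_n(\CP^m)=\Map_\TT(S^{2m+1},\Kn_n)$.

\begin{maintheorem}\label{thm.C}
For every $1\leq n\leq\infty$ and every space $B$ over $\BT$, the space of weak extensions over $B$ to $\Mon_n$ is equivalent to $\Kn_n(B)$. An extension exists if and only if this space is nonempty. For $B=\CP^m$ and $n\geq2m+3$, this space is $(n-4-2m)$-connected.
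\end{maintheorem}

Theorems \ref{thm.A} and \ref{thm.B} thereby become questions about equivariant maps from spheres to a space of knots. We construct such maps by obstruction theory, and we rule them out by a theorem of Borsuk--Ulam type.

\subsection{Miscellaneous remarks}

\begin{remark}
The closest earlier work that we know is the following. In braided monoidal categories, Baez \cite{Baez} and Akrami--Majid \cite{AM} define Hochschild and cyclic (co)homology of algebras equipped with an additional ribbon structure. Devalapurkar--Hahn--Lawson--Senger--Wilson \cite{DHLSW} construct Hochschild homology relative to a framed $\EE_2$-ring, with a circle action; there the circle also acts on the base ring. Devalapurkar \cite{Dev} notes that a framed knot in $\RR^3$ can be used to define relative Hochschild homology, and Costello--Francis--Gwilliam \cite{CFG} integrate $\EE_3$-algebras with line defects along knots.

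So the idea of using a knot, which underlies existence for $(n,m)=(3,0)$, is not new. The contributions here are the sharp threshold, the impossibility of any other construction, the dependence on primes, and the classification.
\end{remark}

\begin{remark}
It is observed in \cite[\S3.2]{AFMR} that a ``paracyclically monoidal'' structure suffices, by definition, to integrate over the circle, and this notion is placed there between $\EE_1$ and $\EE_2$. By Theorem \ref{thm.A}, an $\EE_2$-monoidal structure does not supply such a structure naturally and compatibly with the symmetric case. Our traces (Definition \ref{def.trace}) are structures of this kind. They are relatives of Ponto's shadows \cite{Pon} and Kaledin's trace functors \cite{Kal}.
\end{remark}

\begin{remark}
The rational case of Theorem \ref{thm.B} is suggested by the relative formality of the little disks operads \cite{LV}, although our proof does not use formality. The number $(p-1)(n-2)$ also appears in the work of Boavida de Brito--Horel \cite{BH} on the $p$-local homotopy of long knots. The argument of \S\ref{sec.obstruction} adapts the Euler class method for $C_p$-actions on configuration spaces \cite{CL,BLZ} to a simplex of configurations with prescribed behavior on its boundary.
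\end{remark}

\begin{example}
Left modules over an $\EE_{n+1}$-ring spectrum $F$ form an object of $\Mon_n$. So if $F$ is $\EE_{2m+4}$, every $\infty$-category enriched in $F$-modules has a relative Hochschild homology that is a $\CP^m$-family of $F$-modules. If $F$ is an $\EE_4$-algebra over $\QQ$, we obtain an $F$-module with an $F$-linear $\TT$-action.
\end{example}

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec.recollections} we isolate the part of the construction of \cite{AFMR} that needs no commutativity.
\item In \S\ref{sec.knots} we pass from knots to extensions and back.
\item In \S\ref{sec.existence} we construct equivariant families of knots.
\item In \S\ref{sec.obstruction} we obstruct them, and deduce the main theorems.
\item In Appendix \ref{sec.cyclic} we prove a vanishing result for cyclic cohomology.
\end{itemize}

\subsection{Notation and conventions}

\begin{enumerate}
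\item We use the language of \cite{HTT,HA}, and the enriched $\infty$-categories of \cite{GH}. We enlarge the universe when forming spaces of natural transformations between functors on $\Mon_n$.
\item We write $\cC^\simeq$ for the maximal subgroupoid, $\PShv$ for presheaves of spaces, $\Un$ for cocartesian unstraightening, and $\Der(R)$ for the derived $\infty$-category of $R$.
\item The map $\EE_1\to\EE_n$ is the inclusion along the first basis vector $e_1\in\RR^n$.
\item A space is $(-1)$-connected if it is nonempty.
\end{enumerate}

\section{Recollections of factorization homology over the circle}\label{sec.recollections}

In \S\ref{subsec.cyclic} we fix notation for the cyclic category and the little cubes operads. In \S\ref{subsec.labels} we recall the construction of the functor \eqref{eq.source}.

\subsection{The cyclic category and little cubes}\label{subsec.cyclic}

An object of $\Lambda^\op$ is a cyclically directed finite graph $D$, with vertex set $D^{(0)}$ and edge set $D^{(1)}$. A morphism $D\to D'$ is a functor $\Free(D')\to\Free(D)$ of degree one between the free categories on these graphs. Morphisms are generated by rotations, deletions of vertices, and insertions of edges. We write $[q]$ for the graph with edges $0,\dots,q$.

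We use the following standard facts \cite{Con}, \cite[Appendix B]{NS}, \cite[\S1]{AFMR}. The groupoid completion of $\Lambda$ is $\BT$. The induced homomorphism $\mathsf{Aut}([q])\to\TT$ is an isomorphism onto $C_{q+1}$. The fiber of $\Lambda\to\BT$ is the paracyclic category $\Lambda_\infty$, and the functor $\Delta\to\Lambda_\infty$ is initial.

\begin{notation}
For a space $B$ over $\BT$ and a cocyclic space $Y$, put
\[
\Lambda_B:=\Lambda\times_{\BT}B
\qquad\text{and}\qquad
\Gamma_B(Y):=\lim_{\Lambda_B}Y .
\]
Kan extensions along a functor to an $\infty$-groupoid are computed fiberwise. So $\Gamma_B(Y)\simeq\lim_B\mathsf{Tot}(Y)$.
\end{notation}

\begin{notation}
Let $\Env(\EE_n)$ be the symmetric monoidal envelope of $\EE_n$. Its objects are finite sets, and a morphism $I\to I'$ is a function $f$ together with a point of $\prod_{i\in I'}\EE_n(f^{-1}(i))$. In particular, $\cA:=\Env(\EE_1)$ is the ordinary category of finite sets and maps with linearly ordered fibers. The formula
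\[
\EE_n(I)=\Map_{\Env(\EE_n)}(I,\ast)
\]
makes $\EE_n(-)$ a presheaf on $\cA$.
\end{notation}

Given a morphism $D\to D'$ in $\Lambda^\op$, each edge of $D$ lies on the image path of exactly one edge of $D'$, and the edges along a path are ordered. This defines a functor $(-)^{(1)}\colon\Lambda^\op\to\cA$.

\begin{definition}
The cocyclic space $\EE_n^\bullet$ is the functor $D\mapsto\EE_n(D^{(1)})$. The space of \bit{$B$-families of knots} is $\Kn_n(B):=\Gamma_B(\EE_n^\bullet)$.
\end{definition}

Inserting an edge acts on $\EE_n^\bullet$ by forgetting a cube. Deleting a vertex acts by cutting a cube in two along the first axis.

\subsection{Labeled circles}\label{subsec.labels}

A monoidal $\infty$-category $\cV$ determines a functor $I\mapsto\cV^I$ on $\cA$, and hence a cyclic $\infty$-category
\[
\cV^{\mathsf{cyc}}\colon D\longmapsto\cV^{D^{(1)}} .
\]
It also determines a Segal object $\BV\colon\Delta^\op\to\Cat$, its bar construction. Let $\mathsf{Quiv}$ be the category of free categories on finite directed graphs. The categorified factorization homology of $\BV$ is its right Kan extension $\rho_*\BV$ along $\rho\colon\Delta^\op\to\mathsf{Quiv}^\op$. The next lemma is proved for symmetric monoidal $\cV$ in \cite[\S3.1]{AFMR}. The same comparison maps work in general.

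\begin{lemma}\label{lem.cyc}
Naturally in the monoidal $\infty$-category $\cV$, the restriction of $\rho_*\BV$ to $\Lambda^\op$ is equivalent to $\cV^{\mathsf{cyc}}$.
\end{lemma}

\begin{proof}
Let $\cQ\subset\mathsf{Quiv}^\op$ consist of those morphisms $D\to D'$ for which each edge of $D$ occurs at most once among the image paths of the edges of $D'$. It contains $\Lambda^\op$, and $\rho$ factors through a functor $\varphi\colon\Delta^\op\to\cQ$. Ordering edges along paths gives a functor $\cQ\to\EE_1^\otimes$. We thus obtain a functor $F(D)=\cV^{D^{(1)}}$ on $\cQ$ with $\varphi^*F=\BV$, and natural maps
\[
(\rho_*\BV)|_\cQ\longrightarrow\varphi_*\BV\longleftarrow F .
\]
At $D$, the left term is the limit of $\BV$ over the simplices of the nerve of $\Free(D)$. The middle term is the limit over the simplicial subset of strings whose composite repeats no edge.

Both simplicial sets are obtained from the graph $D$ by attaching, in order of length, the $\ell$-simplex of each allowed path of length $\ell\geq2$ along its two outer faces. These attachments are inner anodyne. By the Segal condition, both limits therefore agree with the limit over the graph $D$. This is $\cV^{D^{(1)}}$, since $\BV$ is a point in degree zero. Under these identifications both maps are the identity.
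\end{proof}

Let $\cC$ be a flagged $\cV$-enriched $\infty$-category with space of objects $X$. Let $\cL_\cC\to\Lambda^\op$ be the left fibration classified by $D\mapsto X^{D^{(0)}}$. The construction of \cite[\S2.2]{AFMR} uses only the monoidal structure of $\cV$. Combined with Lemma \ref{lem.cyc}, it gives a functor
\begin{equation}\label{eq.hom}
\cL_\cC\longrightarrow\Un(\cV^{\mathsf{cyc}})
\end{equation}
over $\Lambda^\op$, natural in $\cC$ and $\cV$. It labels each edge by the hom-object between the labels of its endpoints. It carries deletions of vertices to compositions, and insertions of edges to units.

If $\cV$ is symmetric monoidal, the maps $D^{(1)}\to\ast$ in $\Env(\EE_\infty)=\mathsf{Fin}$ give a \bit{total tensor product} $\Un(\cV^{\mathsf{cyc}})\to\cV$. By definition \cite[\S3.2]{AFMR}, the $\TT$-module $\int_{S^1}\cC$ is the left Kan extension along $\cL_\cC\to\BT$ of the composite of \eqref{eq.hom} with the total tensor product.

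\begin{observation}\label{obs.universal}
The singleton is an associative algebra in the symmetric monoidal category $\cA$. For this algebra, the composite just described is a functor $\Lambda^\op\to\cA$ between ordinary categories. By its effect on generating morphisms, it is $(-)^{(1)}$.

Now apply the Yoneda embedding $y\colon\cA\to\PShv(\cA)$. We find that the restriction to $B$ of $\int_{S^1}y(\ast)$ is the left Kan extension
\[
T_B\colon B\longrightarrow\PShv(\cA)
\]
of $D\mapsto y(D^{(1)})$ along $\Lambda_B^\op\to B$. Hence for any presheaf $F$ on $\cA$, regarded as a constant $B$-family, we have
\begin{equation}\label{eq.corep}
\Map(T_B,F)\simeq\lim_{D\in\Lambda_B}F(D^{(1)}).
\end{equation}
\end{observation}

\section{Factorization homology along knots}\label{sec.knots}

In \S\ref{subsec.traces} we build extensions from families of knots. In \S\ref{subsec.universal} we recover a family of knots from a weak extension by evaluating it on the universal algebra.

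\subsection{From knots to extensions}\label{subsec.traces}

\begin{definition}\label{def.trace}
A \bit{$B$-trace} on a monoidal $\infty$-category $\cV$ is a natural transformation from $\cV^{\mathsf{cyc}}|_{\Lambda_B^\op}$ to the constant functor at $\cV$. Equivalently, it is a point of $\Gamma_B(\Map(\cV^{\mathsf{cyc}},\cV))$.
\end{definition}

\begin{construction}\label{con.int}
Let $\tau$ be a $B$-trace on $\cV\in\Mon_1$. For $\cC\in\fCat(\cV)$, we define $\int^\tau_{S^1}\cC\in\Fun(B,\cV)$ to be the left Kan extension of
\[
\cL_\cC\times_{\BT}B\xrightarrow{\ \eqref{eq.hom}\ }\Un(\cV^{\mathsf{cyc}})\times_{\BT}B\xrightarrow{\ \tau\ }\cV
\]
along the projection to $B$. This is functorial in $\cC$. It is a fiberwise colimit, so it commutes with base change in $B$ and with colimit-preserving monoidal functors that respect the traces. When $\tau$ is the total tensor product, it is the restriction of \eqref{eq.source} to $B$.
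\end{construction}

For $n\geq3$ the spaces $\EE_n(I)$ are simply connected. So for any set of primes $\Sigma$ we may form the objectwise localization $\EE_n^\bullet[\Sigma^{-1}]$.

\begin{prop}\label{prop.construct}
Let $B$ be a space over $\BT$.
\begin{enumerate}
\item A point of $\Kn_n(B)$ determines an extension over $B$ to $\Mon_n$.
\item Suppose that $n\geq3$ and that the primes in $\Sigma$ are invertible in $R$. Then a point of $\Gamma_B(\EE_n^\bullet[\Sigma^{-1}])$ determines an extension over $B$ to $\Mon_n^R$.
\end{enumerate}
\end{prop}

\begin{proof}
The forgetful functor $U\colon\Mon_n\to\Cat$ is an $\EE_n$-algebra in the cartesian monoidal $\infty$-category $\Fun(\Mon_n,\Cat)$. It thus determines a functor $I\mapsto U^I$ on $\Env(\EE_n)$. The effect of this functor on mapping spaces is a map of cocyclic spaces
\[
a\colon\EE_n^\bullet\longrightarrow\Tr_n^\bullet,
\qquad\text{where}\qquad
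\Tr_n^\bullet(D):=\Map\bigl(U^{D^{(1)}},U\bigr).
\]
A point of $\Gamma_B(\Tr_n^\bullet)$ is a $B$-trace on every $\cV\in\Mon_n$, natural in $\cV$.

Restriction to $\Mon_\infty$ gives a map $\Tr_n^\bullet\to\Tr_\infty^\bullet$. Its composite with $a$ factors canonically through $\EE_\infty^\bullet\simeq\ast$, and the map $\ast\to\Tr_\infty^\bullet$ is the total tensor product. So a point of $\Kn_n(B)$ gives a natural $B$-trace, together with an identification with the total tensor product on $\Mon_\infty$. Construction \ref{con.int} now proves (1).

For (2), define $\Tr_n^\bullet$ and $\Tr_\infty^\bullet$ using $R$-linear $\infty$-categories instead. Call a space $Z$ \emph{local} if the map
\[
\Map(Y[\Sigma^{-1}],Z)\longrightarrow\Map(Y,Z)
\]
is an equivalence for every simply connected space $Y$. Local spaces are closed under limits. A space is local if its homotopy groups in degrees $\geq2$, at all basepoints, are $\ZZ[\Sigma^{-1}]$-modules. Indeed, pointed maps out of simply connected spaces lift uniquely to the universal cover.

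If $\cV'$ is $R$-linear, then $\Fun(\cV^I,\cV')^\simeq$ is local, because for $j\geq2$ its $j$th homotopy group at a functor $F$ is the $R$-module $\pi_{j-1}\mathsf{End}(F)$. The spaces $\Tr_n^\bullet(D)$ and $\Tr_\infty^\bullet(D)$ are limits of such spaces, so they are local.

It follows that maps of cocyclic spaces from $\EE_n^\bullet$ to $\Tr_n^\bullet$ or to $\Tr_\infty^\bullet$ factor through $\EE_n^\bullet[\Sigma^{-1}]$, uniquely up to contractible choice. Thus $a$ factors. By uniqueness, the composite $\EE_n^\bullet[\Sigma^{-1}]\to\Tr_n^\bullet\to\Tr_\infty^\bullet$ still factors through the total tensor product. We conclude as before.
\end{proof}

\subsection{From extensions to knots}\label{subsec.universal}

\begin{observation}\label{obs.yoneda}
Let $\pi\colon\cW_n\to\cA$ be the right fibration classified by the presheaf $\EE_n(-)$, so that
\[
\cW_n=\cA\times_{\Env(\EE_n)}\Env(\EE_n)_{/\ast}.
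\]
This is the underlying $\infty$-category of the $\EE_n$-monoidal envelope of $\EE_1\to\EE_n$ \cite[Definition 2.2.4.1]{HA}. (For $n=2$ it is described explicitly in \cite{ACGMP}.) By \cite[Proposition 2.2.4.9]{HA}, $\EE_n$-monoidal functors $\cW_n\to\cV$ are the same as associative algebras in $\cV$. We have $\cW_\infty=\cA$, and the algebra $\ast\in\cA$ is classified by $\pi$.

By the universal property of Day convolution \cite[\S4.8.1]{HA}, the functor $\Alg(-)^\simeq$ is therefore corepresented on $\Mon_n$ by $\PShv(\cW_n)$. Likewise it is corepresented on $\Mon_n^R$ by $\Fun(\cW_n^\op,\Der(R))$. The Yoneda lemma now identifies the space of weak extensions over $B$ to $\Mon_n$ with the fiber of
\begin{equation}\label{eq.fiber}
\pi_!\colon\Fun(B,\PShv(\cW_n))^\simeq\longrightarrow\Fun(B,\PShv(\cA))^\simeq
\end{equation}
over the family $T_B$ of Observation \ref{obs.universal}. In the same way, a weak extension to $\Mon_n^R$ is a functor $H\colon B\to\Fun(\cW_n^\op,\Der(R))$ together with an equivalence $\pi_!H\simeq C_*(T_B;R)$.
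\end{observation}

\begin{prop}\label{prop.classify}
The space of weak extensions over $B$ to $\Mon_n$ is equivalent to $\Kn_n(B)$.
\end{prop}

\begin{proof}
Since $\pi$ is the right fibration classified by $\EE_n(-)$, the functor $\pi_!$ is identified with the forgetful functor
\[
\PShv(\cW_n)\simeq\PShv(\cA)_{/\EE_n(-)}\longrightarrow\PShv(\cA).
\]
So the fiber of \eqref{eq.fiber} over $T_B$ is $\Map(T_B,\EE_n(-))$. By \eqref{eq.corep}, this is $\Kn_n(B)$.
\end{proof}

A linear extension need not come from a family of knots. It does give a linear substitute, which is all that we need.

\begin{definition}
Let $k$ be a field. A \bit{$k$-linear $B$-family of knots} in $\RR^n$ is a section of the augmentation
\[
\varepsilon\colon C_*(\EE_n^\bullet;k)\longrightarrow k
\]
in $\Fun(\Lambda_B,\Der(k))$.
\end{definition}

\begin{prop}\label{prop.linear}
A weak extension over $B$ to $\Mon_n^k$ determines a $k$-linear $B$-family of knots in $\RR^n$.
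\end{prop}

\begin{proof}
Let $H$ be as in Observation \ref{obs.yoneda}. The map $T_B\to\ast$ induces a map $\pi_!H\simeq C_*(T_B;k)\to k$ to the constant presheaf. Its adjoint is a map $H\to\pi^*k$. Applying $\pi_!$ to the adjoint factors the original map through the counit:
\[
C_*(T_B;k)\longrightarrow\pi_!\pi^*k\longrightarrow k .
\]
Since $\pi$ is a right fibration, $\pi_!$ is computed by fiberwise colimits. So the counit is the augmentation $C_*(\EE_n(-);k)\to k$.

By \eqref{eq.corep}, for any $F\in\Fun(\cA^\op,\Der(k))$, maps $C_*(T_B;k)\to F$ are the same as maps $k\to F((-)^{(1)})$ of diagrams on $\Lambda_B$. Under this correspondence the displayed composite is the identity of $k$, and its first map is the required section.
\end{proof}

\section{Equivariant families of knots}\label{sec.existence}

Throughout this section we fix $3\leq n<\infty$ and a set of primes $\Sigma$, possibly empty. We put
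\[
Y:=\EE_n^\bullet[\Sigma^{-1}]
\qquad\text{and}\qquad
A_i:=\pi_iY\quad(i\geq2).
\]
Since $Y$ is objectwise simply connected, $A_i$ is a cocyclic abelian group. It vanishes for $i\leq n-2$. We bound its cohomology in \S\ref{subsec.bounds}, and we apply the bounds to the Postnikov tower of $Y$ in \S\ref{subsec.postnikov}.

\subsection{Preliminaries on configuration spaces}\label{subsec.bounds}

The following consequence of Hilton's theorem is well known in the study of knot spaces; see e.g.\ \cite{BH}.

\begin{lemma}\label{lem.hilton}
Suppose that $2\leq i\leq(\ell-1)(n-2)$. If an element of $\pi_i\Conf_\ell(\RR^n)[\Sigma^{-1}]$ is killed by each of the $\ell$ maps that forget a point, then it is zero.
\end{lemma}

\begin{proof}
Forgetting the last point is a fibration with a section. Its fiber is equivalent to a wedge of $\ell-1$ copies of $S^{n-1}$, so the element lies in the localized $i$th homotopy group of this wedge. Forgetting another point collapses the corresponding sphere.

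By Hilton's theorem \cite{Hil}, the $i$th homotopy group of the wedge is
\[
\bigoplus_w\pi_iS^{|w|(n-2)+1},
\]
where $w$ runs over the basic products in $\ell-1$ letters and $|w|$ is the length. Collapsing a sphere kills the summands that involve its letter, and is injective on the sum of the others. So the element lies in the sum over those $w$ that involve every letter. These have $|w|\geq\ell-1$, so their summands vanish.
\end{proof}

\begin{notation}\label{not.N}
Let $A$ be a cocyclic abelian group. For $q\geq1$ and $0\leq j\leq q$, let $s_j\colon A^q\to A^{q-1}$ be induced by inserting the edge $j$. So $s_1,\dots,s_q$ are the codegeneracies and $s_0$ is the extra codegeneracy. Put
\[
N^q:=\bigcap_{j=1}^q\ker s_j
\qquad\text{and}\qquad
\overline N^q:=\bigcap_{j=0}^q\ker s_j ,
\]
with $N^0=\overline N^0=A^0$. Then $s_0$ induces an injection $N^{q+1}/\overline N^{q+1}\to\overline N^q$. We write $H^*(\Lambda_B;A)$ for the derived limits of $A$ over $\Lambda_B$.
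\end{notation}

\begin{lemma}\label{lem.vanish}
Put $r_i:=1+\lfloor(i-1)/(n-2)\rfloor$, so that $r_i\leq i$.
\begin{enumerate}
\item $H^t(\Lambda_\infty;A_i)=0$ for $t>r_i$.
\item $H^t(\Lambda_{\CP^m};A_i)=0$ for $t>r_i+2m$.
\item If $\Sigma$ contains all primes $\leq r_i$, then $H^t(\Lambda;A_i)=0$ for $t\geq r_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Notation \ref{not.N} for $A=A_i$. If $q\geq r_i$ then $q(n-2)\geq i$, so $\overline N^q=0$ by Lemma \ref{lem.hilton}. It follows that $N^q=0$ for $q>r_i$. Since $\Delta\to\Lambda_\infty$ is initial, the normalized complex $N^\bullet$ computes $H^*(\Lambda_\infty;A_i)$. This proves (1). Part (2) then follows from the spectral sequence
\begin{equation}\label{eq.ss}
H^s\bigl(B;H^t(\Lambda_\infty;A_i)\bigr)\Longrightarrow H^{s+t}(\Lambda_B;A_i).
\end{equation}

For (3) we apply Proposition \ref{prop.cyclic}. It remains to check that $s_0\colon N^{q+1}\to\overline N^q$ is surjective. For $q=0$ the target is zero. For $q\geq1$, adjoin to a configuration $(x_1,\dots,x_{q+1})$ the point $x_0=(1+\max_j|x_j|)e_1$. This gives a section of $s_0$. It commutes up to homotopy with forgetting any of the other points, by sliding $x_0$ along the first axis. So it carries $\overline N^q$ into $N^{q+1}$.
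\end{proof}

\subsection{Climbing the Postnikov tower}\label{subsec.postnikov}

\begin{prop}\label{prop.exist}
The space $\Gamma_B(Y)$ is nonempty in each of the following cases.
\begin{enumerate}
\item $B=\BT$, and $\Sigma$ contains all primes.
\item $B=\sB C_r$, and $\Sigma$ contains all primes dividing $r$.
\item $B=\CP^m$, and there is a prime $p$ such that $\Sigma$ contains all primes less than $p$ and $2m\leq(p-1)(n-3)$.
\end{enumerate}
Moreover, if $n\geq2m+3$, then $\Kn_n(\CP^m)$ is $(n-4-2m)$-connected.
\end{prop}

\begin{proof}
We have $\Gamma_B(Y)=\lim_i\Gamma_B(\tau_{\leq i}Y)$ and $\tau_{\leq1}Y\simeq\ast$. Consider a point of $\Gamma_B(\tau_{\leq i-1}Y)$. The fiber of $\tau_{\leq i}Y\to\tau_{\leq i-1}Y$ over it is an $i$-gerbe banded by $A_i$ in the $\infty$-topos of diagrams of spaces on $\Lambda_B$. By \cite[\S7.2.2]{HTT}, the point lifts to $\Gamma_B(\tau_{\leq i}Y)$ if and only if a class in $H^{i+1}(\Lambda_B;A_i)$ vanishes. In that case the space of lifts has homotopy groups $\pi_j=H^{i-j}(\Lambda_B;A_i)$. A compatible sequence of lifts gives a point of $\Gamma_B(Y)$.

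In case (1), all obstruction groups vanish by Lemma \ref{lem.vanish}(3). In case (2), the spectral sequence \eqref{eq.ss} is concentrated on the line $s=0$, so they vanish by Lemma \ref{lem.vanish}(1).

In case (3) we proceed in two stages. Put $i_0:=(p-1)(n-2)$. For $i\leq i_0$ we have $r_i\leq p-1$, and so $H^{i+1}(\Lambda;A_i)=0$ by Lemma \ref{lem.vanish}(3). Thus $\tau_{\leq i_0}Y$ has a section over the whole of $\Lambda$. Restrict this section to $\Lambda_{\CP^m}$. For $i>i_0$ we have
\begin{equation}\label{eq.estimate}
i-r_i\ \geq\ (i-1)\,\frac{n-3}{n-2}\ \geq\ (p-1)(n-3)\ \geq\ 2m .
\end{equation}
So the remaining obstruction groups vanish by Lemma \ref{lem.vanish}(2).

For the last assertion, take $\Sigma=\emptyset$. If $A_i\neq0$ then $i\geq n-1$, and the first inequality in \eqref{eq.estimate} gives $i-r_i\geq n-3$. Hence $H^{i-j}(\Lambda_{\CP^m};A_i)=0$ for $-1\leq j\leq n-4-2m$. So every map in the tower has $(n-4-2m)$-connected fibers. A sphere of dimension at most $n-4-2m$ in the limit can then be filled in one stage at a time.
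\end{proof}

\section{A Borsuk--Ulam theorem for knots}\label{sec.obstruction}

This section proves the following obstruction. We reduce it to a statement about polygons in \S\ref{subsec.polygons}, prove that statement in \S\ref{subsec.euler}, and deduce the main theorems in \S\ref{subsec.proofs}.

\subsection{From knots to polygons}\label{subsec.polygons}

\begin{prop}\label{prop.BU}
Let $k$ be a field of characteristic $p>0$, and let $2\leq n<\infty$. Regard the lens space $B=S^{2m+1}/C_p$ as a space over $\BT$ by way of $\sB C_p$. If there is a $k$-linear $B$-family of knots in $\RR^n$, then
\[
2m<(p-1)(n-2).
\]
\end{prop}

Until \S\ref{subsec.proofs}, we put $G:=\ZZ/p$ and take all chains and cohomology with coefficients in $k$.

\begin{notation}
Let $\nabla:=\{t\in\RR_{\geq0}^G:\sum_jt_j=1\}$ be the simplex with vertex set $G$. Define
\[
M:=\bigl\{(t,x)\in\nabla\times\Conf_G(\RR^n)\ :\ x_j-x_{j-1}\in\RR_{>0}\,e_1\text{ whenever }t_j=0\bigr\}.
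\]
Let $\mathsf{pr}\colon M\to\nabla$ be the projection, and put $\partial M:=\mathsf{pr}^{-1}(\partial\nabla)$. The group $G$ acts on these spaces by shifting indices. We identify $G$ with $C_p\subset\TT$ through its action on the $p$-gon in $\Lambda$.
\end{notation}

\begin{lemma}\label{lem.phi}
For $B=S^{2m+1}/C_p$, a $k$-linear $B$-family of knots in $\RR^n$ determines a map
\[
\phi\colon C_*(S^{2m+1})\otimes C_*(\nabla,\partial\nabla)\longrightarrow C_*(M,\partial M)
\]
in $\Fun(\sB G,\Der(k))$ such that $\mathsf{pr}_*\circ\phi\simeq\varepsilon\otimes\mathsf{id}$.
\end{lemma}

\begin{proof}
Let $\cP$ be the poset of nonempty subsets of $G$. For $J\in\cP$, let $D_J$ be the graph obtained by subdividing the circle $\RR/p\ZZ$ at the points of $J$. Deleting vertices and rotating define a functor $\cP_{hG}\to\Lambda$. Since $\cP$ has a final object fixed by $G$, the composite $\cP_{hG}\to\BT$ factors through the inclusion $\sB G\to\BT$. We thus obtain a functor
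\[
(\cP\times S^{2m+1})_{hG}\simeq\cP_{hG}\times_{\sB G}B\longrightarrow\Lambda_B .
\]
Restrict the given family along this functor, and take the colimit over $S^{2m+1}$. The result is a $G$-equivariant map of $\cP$-diagrams
\begin{equation}\label{eq.sigma}
C_*(S^{2m+1})\longrightarrow C_*\bigl(\EE_n(D_J^{(1)})\bigr),
\end{equation}
with constant source, that is compatible with the augmentations.

The diagram $J\mapsto\EE_n(D_J^{(1)})$ has the following strict model. The edges of $D_J$ are the components of $U_J:=(\RR/p\ZZ)\setminus J$. So $\EE_n(D_J^{(1)})$ is the space of rectilinear embeddings
\[
f\colon U_J\times(-1,1)^{n-1}\longrightarrow(-1,1)^n .
\]
For $J\subset J'$, the structure map is restriction along $U_{J'}\subset U_J$, which is operadic composition with little intervals. The group $G$ acts by rotating the source.

Given such an $f$, put $x_j:=f(j+\frac12,0)$ for $j\in G$. If $j\notin J$, then $j-\frac12$ and $j+\frac12$ are joined through $j$ inside $U_J$. So $f\mapsto x$ is a strict equivariant map of diagrams to
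\[
Z_J:=\bigl\{x\in\Conf_G(\RR^n)\ :\ x_j-x_{j-1}\in\RR_{>0}\,e_1\text{ for all }j\notin J\bigr\}.
\]

By barycentric subdivision, the realizations of $\cP$ and $\partial\cP:=\cP\setminus\{G\}$ are $\nabla$ and $\partial\nabla$. The Bousfield--Kan homotopy colimit of $Z$ is glued from the products of $Z_{J_0}$ with the simplex of a chain $J_0\subset\dots\subset J_r$. Every point $t$ of that simplex has $t_j>0$ for all $j\in J_0$. So each such product lies in $M$, and we obtain a map of $G$-pairs
\[
\bigl(\hocolim_{\cP}Z,\ \hocolim_{\partial\cP}Z\bigr)\longrightarrow(M,\partial M)
\]
over $(\nabla,\partial\nabla)$.

Now apply the cofiber of $\colim_{\partial\cP}\to\colim_\cP$ to \eqref{eq.sigma}, and compose with the maps just constructed. This gives $\phi$. Compatibility with the augmentations gives the formula for $\mathsf{pr}_*\circ\phi$.
\end{proof}

\subsection{The Euler class}\label{subsec.euler}

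For a complex $C$ with $G$-action, write $H^*(C)$ and $H^*_G(C)$ for the cohomology of its dual and of the homotopy fixed points of its dual. The transfer $H^*(C)\to H^*_G(C)$ is natural in $C$. It is surjective when $C$ is induced from the trivial group. We call a class in its image \emph{a transfer}.

Let $W\subset\RR^G$ be the reduced regular representation. It is $k$-orientable. The map $t\mapsto(\frac1p-t_j)_j$ is an equivalence of $G$-pairs $(\nabla,\partial\nabla)\to(W,W\setminus0)$. Let
\[
\theta\in H_G^{p-1}(\nabla,\partial\nabla)
\qquad\text{and}\qquad
e\in H^{(p-1)(n-2)}(\sB G)
\]
be the Thom class of $W$ and the Euler class of $W^{\oplus(n-2)}$.

The class $e$ is nonzero. For $p=2$ it is a power of the generator of $H^1(\sB G)$. For odd $p$, the representation $W$ is a sum of nontrivial complex characters, so $e$ is a unit times a power of the polynomial generator of $H^2(\sB G)$.

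\begin{lemma}\label{lem.transfer}
The class $\mathsf{pr}^*(\theta e)\in H_G^{(p-1)(n-1)}(M,\partial M)$ is a transfer.
\end{lemma}

\begin{proof}
For $(t,x)\in M$, let $u_j$ be the unit vector in the direction of $x_j-x_{j-1}$. Since the polygon closes up, we have
\begin{equation}\label{eq.closed}
\sum_{j\in G}|x_j-x_{j-1}|\,u_j=0 .
\end{equation}
Let $\bar u_j\in\RR^{n-1}$ be obtained from $u_j$ by dropping the last coordinate. Put $W':=W\otimes\RR^{n-1}$, and define $G$-maps $f,g\colon M\to W'$ by
\[
f_j:=\bar u_j-\frac1p\sum_{l\in G}\bar u_l
\qquad\text{and}\qquad
g_j:=\Bigl(\frac1p-t_j\Bigr)e_1 .
\]

Suppose that $t_j=0$. Then $u_j=e_1$. The first coordinates of the $u_l$ are at most $1$, and by \eqref{eq.closed} they are not all equal to $1$. So the first coordinate of $f_j$ is positive. The same is true of $g_j$. Hence the straight line from $f$ to $g$ is an equivariant homotopy of maps of pairs
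\[
(M,\partial M)\longrightarrow(W',W'\setminus0).
\]
Let $\theta'$ be the Thom class of $W'=W\oplus W^{\oplus(n-2)}$. The map $g$ factors through $\mathsf{pr}$ and through the first summand. So, for compatible orientations,
\[
f^*\theta'=g^*\theta'=\mathsf{pr}^*(\theta e).
\]

This class comes from $H_G^*(M,M\setminus O)$, where $O:=f^{-1}(0)$. At a point of $O$ the vectors $\bar u_j$ are all equal, and so by \eqref{eq.closed} they are all zero. Thus the closed set $O$ lies in the open set $M'\subset M$ on which every $u_j$ has nonzero last coordinate.

The signs of these last coordinates define a locally constant equivariant map $M'\to\{\pm\}^G$. By \eqref{eq.closed} it avoids the two constant sign patterns. Since $p$ is prime, $G$ acts freely on the remaining patterns. By excision, the complex
\[
C_*(M,M\setminus O)\simeq C_*(M',M'\setminus O)
\]
is therefore induced from the trivial group. So every class in $H^*_G(M,M\setminus O)$ is a transfer, and so is its image in $H^*_G(M,\partial M)$.
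\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.BU}]
By Lemmas \ref{lem.phi} and \ref{lem.transfer}, the class
\[
(\varepsilon\otimes\mathsf{id})^*(\theta e)=\phi^*\mathsf{pr}^*(\theta e)
\]
is a transfer. The Thom class identifies $C_*(\nabla,\partial\nabla)$ with $k[p-1]$, with trivial $G$-action. Put $d:=(p-1)(n-2)$. We conclude that the restriction $e|_B\in H^d(B)$ lies in the image of the transfer $H^d(S^{2m+1})\to H^d(B)$.

Suppose that $d\leq2m$. Then this transfer is zero: for $d>0$ its source vanishes, and for $d=0$ it is multiplication by $p$. On the other hand, $H^d(\sB G)\to H^d(B)$ is injective in this range, so $e|_B\neq0$. This contradiction shows that $d>2m$.
\end{proof}

\subsection{Proofs of the main theorems}\label{subsec.proofs}

Extensions and weak extensions can be restricted along any map $B'\to B$ over $\BT$. They can also be restricted along the forgetful functors $\Mon_{n+1}\to\Mon_n$ and $\Mon_n^R\to\Mon_n$, along the linear version of the first, and along $\Mon_n^k\to\Mon_n^R$ for a ring map $R\to k$. Note that the map $S^{2m+1}/C_p\to\sB C_p\to\BT$ factors through $\CP^m$.

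\begin{proof}[Proof of Theorem \ref{thm.C}]
The equivalence is Proposition \ref{prop.classify}. An extension restricts to a weak extension, and conversely a point of $\Kn_n(B)$ gives an extension by Proposition \ref{prop.construct}(1). For finite $n$ the connectivity statement is the last assertion of Proposition \ref{prop.exist}, while $\Kn_\infty(B)$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
If $n\geq2m+3$, an extension exists by Theorem \ref{thm.C}. Conversely, suppose that there is a weak extension over $\CP^m$ to $\Mon_n^{\FF_2}$, and restrict it to $S^{2m+1}/C_2$. If $n\geq2$, Propositions \ref{prop.linear} and \ref{prop.BU} give $2m<n-2$, as required. If $n=1$, we may restrict further to $\Mon_2^{\FF_2}$, which we have just shown to be impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Let $\Sigma$ be the set of primes that are invertible in $R$. The existence statements follow from Propositions \ref{prop.exist} and \ref{prop.construct}(2).

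Now let $p$ be a prime that is not invertible in $R$. Choose a map from $R$ to a field $k$ of characteristic $p$. A weak extension over $\CP^m$ to $\Mon_n^R$ restricts to one over $S^{2m+1}/C_p$ to $\Mon_n^k$. By Propositions \ref{prop.linear} and \ref{prop.BU}, this forces $2m<(p-1)(n-2)$, which completes the proof of (2).

If $C_p\subset K$, then a weak extension over $\sB K$ restricts to $S^{2m+1}/C_p$ for every $m$. The same inequality would then hold for every $m$, which is absurd. This completes the proof of (1).
\end{proof}

\appendix

\section{Cyclic cohomology with small primes inverted}\label{sec.cyclic}

Here we prove the algebraic result that was used in Lemma \ref{lem.vanish}(3). The argument is a version of the comparison between reduced cyclic homology and Connes' complex in \cite[\S2.2]{Lod}, keeping track of the denominators. We use Notation \ref{not.N}.

\begin{appprop}\label{prop.cyclic}
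Let $A$ be a cocyclic abelian group, and let $r\geq1$. Suppose that
\begin{enumerate}
\item $r!$ acts invertibly on $A$,
\item $\overline N^q=0$ for $q\geq r$, and
\item $s_0\colon N^{q+1}\to\overline N^q$ is surjective for all $q\geq0$.
\end{enumerate}
Then $H^t(\Lambda;A)=0$ for $t\geq r$.
\end{appprop}

\begin{proof}
Let $\lambda$ be $(-1)^q$ times the cyclic operator on $A^q$, and put $\nu:=1+\lambda+\dots+\lambda^q$. Both operators preserve $\overline N^q$. By \cite{Con} and \cite[\S\S2.1, 2.5, 6.2]{Lod}, the groups $H^*(\Lambda;A)=\mathsf{Ext}^*_\Lambda(\ZZ,A)$ are the cohomology of the normalized total complex
\[
\mathsf{Tot}^t=\bigoplus_{j\geq0}N^{t-2j}
\]
with differential $b+\beta$. Here $b$ is the alternating sum of the cofaces, and $\beta=\nu s_0$ is Connes' operator.

Filter $N^\bullet$ by
\[
F^q:=\overline N^q\oplus N^{q+1}\oplus N^{q+2}\oplus\cdots .
\]
Each $F^q$ is stable under $b$, which raises degree. It is stable under $\beta$, because $s_0\overline N^q=0$ and $\beta N^{q+1}\subset\overline N^q$. We have $F^0=N^\bullet$, and $F^r=0$ by (2).

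By (3), the map $s_0$ identifies $N^{q+1}/\overline N^{q+1}$ with $\overline N^q$. So $F^q/F^{q+1}$ consists of two copies of $\overline N^q$, in degrees $q$ and $q+1$. On this quotient $\beta$ is $\nu$.

To compute $b$ on the quotient, let $x\in\overline N^q$ and expand $s_0bx$. The first coface contributes $x$, and the last contributes $-\lambda x$. Each of the other terms factors through $s_0x=0$. So $b$ is $1-\lambda$.

The total complex of $F^q/F^{q+1}$ is therefore
\[
\overline N^q\xrightarrow{\ 1-\lambda\ }\overline N^q\xrightarrow{\ \nu\ }\overline N^q\xrightarrow{\ 1-\lambda\ }\cdots,
\]
starting in degree $q$. It computes $H^{*-q}(C_{q+1};\overline N^q)$. For $q<r$, the order $q+1$ of this group is invertible by (1), so the cohomology is concentrated in degree $q$. The filtration is finite, and the claim follows.
\end{proof}

\end{document}
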